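\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{{\mathbb S^{n-1}}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title[Variation and uniform rectifiability: a short proof]
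{A short proof of the variational characterization of uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mas and Tolsa showed that, for $\rho>2$, the $L^2(\mu)$ boundedness of the $\rho$-variation for the Riesz transform characterizes the uniformly $n$-rectifiable measures among the $n$-dimensional Ahlfors-David regular measures $\mu$ in $\R^d$. We give a short proof of their theorem in its complete form, which covers general odd kernels and both rough and smooth truncations. No variational estimate on Lipschitz graphs is assumed, and neither wavelets nor $\alpha$ coefficients appear.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of A. Mas and X. Tolsa \cite{MT2} which describes uniform rectifiability through the $\rho$-variation for the Riesz transform.

Fix integers $1\leq n<d$. We work with $C^2$ kernels $K:\R^d\setminus\{0\}\to\R$ such that
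\begin{equation}\label{kernel}
K(-x)=-K(x)\qquad\text{and}\qquad|\nabla^mK(x)|\leq C|x|^{-n-m}\quad\text{for }m=0,1,2.
\end{equation}
For a Radon measure $\mu$ in $\R^d$, the associated truncated singular integrals are
$$T^\mu_\epsilon f(x):=\int_{|x-y|>\epsilon}K(x-y)f(y)\,d\mu(y),\qquad\epsilon>0,$$
and $\TT^\mu:=\{T^\mu_\epsilon\}_{\epsilon>0}$. Each component of the Riesz kernel $x/|x|^{n+1}$ satisfies \eqref{kernel}. For this vector kernel we write $R^\mu_\epsilon$ and $\RR^\mu$.

\begin{defi}[$\rho$-variation]
For $\rho>0$ and a function $F$ on a set $I\subset\R$, put
$$\VV_\rho(F;I):=\sup\Big(\sum_m|F(t_{m+1})-F(t_m)|^\rho\Big)^{1/\rho},$$
where $\{t_m\}$ runs over the finite monotone sequences in $I$. We denote by $(\VV_\rho\circ\TT^\mu)f(x)$ the $\rho$-variation of $\epsilon\mapsto T^\mu_\epsilon f(x)$ on $(0,\infty)$, and likewise for other families of operators.
\end{defi}

Variational inequalities go back to L\'epingle \cite{Lp} for martingales and to Bourgain \cite{Bo} for ergodic averages. For singular integrals with respect to Lebesgue measure they were obtained in \cite{CJRW1} and \cite{CJRW2}; see also \cite{JSW}. The more recent results of \cite{CH} and \cite{ZK} allow kernels which are not of convolution type. They require the integral of the kernel over every annulus to vanish, and this generally fails for the measures considered here.

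The measure $\mu$ is $n$-dimensional Ahlfors-David regular (AD regular) if $C^{-1}r^n\leq\mu(B(x,r))\leq Cr^n$ whenever $x\in\supp\mu$ and $0<r\leq\diam(\supp\mu)$. It is uniformly $n$-rectifiable if, in addition, there are $\theta,M>0$ such that each of these balls satisfies $\mu(B(x,r)\cap g(B^n(0,r)))\geq\theta r^n$ for some $M$-Lipschitz map $g$ from the ball $B^n(0,r)\subset\R^n$ to $\R^d$.

G. David and S. Semmes asked whether, for AD regular $\mu$, a uniform $L^2(\mu)$ bound for the operators $R^\mu_\epsilon$ forces uniform rectifiability. The answer is positive for $n=1$ \cite{MMV} and for $n=d-1$ \cite{NTV}, and a proof for the remaining dimensions is presented in the recent preprint \cite{OA}. Before the last two works, Mas and Tolsa proved the following.

\begin{teo}[\cite{MT2}]\label{intro}
Let $\mu$ be an $n$-dimensional AD regular measure in $\R^d$ and let $\rho>2$. The $L^2(\mu)$ boundedness of $\VV_\rho\circ\RR^\mu$ is equivalent to the uniform $n$-rectifiability of $\mu$. When these conditions hold, $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$ for every kernel as in \eqref{kernel}.
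\end{teo}

The hard half of the theorem is the bound for the variation, on which the solutions of the David-Semmes problem give no information. Its proof in \cite{MT2}, the only one we know of, starts from the variational inequality for smooth truncations on Lipschitz graphs, which is the main result of \cite{MT1}. This is upgraded to an endpoint estimate for measures and carried to $\mu$ by two rounds of good $\lambda$ inequalities. The rough truncations then require a corona decomposition, a Haar expansion of $f$, nonlinear projections of $\mu$ onto planes, wavelet expansions of these projections averaged over dyadic lattices, and a further stopping time involving the $\alpha$ coefficients of \cite{To}.

We keep the corona decomposition and dispense with the other steps. The reason this is possible is that, since $\rho>2$, \emph{a logarithmic loss in the quadratic estimates does no harm}. To study a cube of size $\ell$ in a corona tree, we move $f\mu$ onto the Lipschitz graph of the tree and mollify both the graph and the density at scale $\delta\ell$. On the resulting smooth graph, polar coordinates control even the $1$-variation. The move costs $C\delta$ in the square of the variation, and all the other terms have a sum over the tree of order $\log(1/\delta)$. An integration in $\delta$ then bounds the short variation. Once this is known, the long variation is compared with a martingale directly on $\supp\mu$, where the room left by $\rho>2$ replaces almost orthogonality. The converse implication follows from a compactness argument.

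Apart from dyadic cubes and textbook Calder\'on-Zygmund theory, we use four results, all stated in Section \ref{s prelim}. Three of them are also used in \cite{MT1} or \cite{MT2}: the corona decomposition, the uniform $L^2(\mu)$ boundedness of the individual operators $T^\mu_\epsilon$, and L\'epingle's inequality. The fourth is the bilateral weak geometric lemma, which replaces another criterion of David and Semmes used in \cite{MT2}. No result of \cite{MT1}, \cite{MT2}, \cite{MMV}, \cite{NTV} or \cite{OA} is needed.

Several ideas are borrowed. The splitting into short and long variation and the comparison with a martingale are standard; see \cite{JKRW}, \cite{JSW} and, for a decomposition close to the one in Lemma \ref{long}, \cite{ZK}. The use of antisymmetry in the martingale comes from \cite{MV} and \cite{MT1}. The latter paper also reduces matters to bounded densities, as we do. The function $d_S$ of Section \ref{s short} is from \cite{DS1}, and a projected measure is smoothed at such a variable scale in \cite{Lg}. The sources for the converse are given in Section \ref{s converse}. To our knowledge, the treatment of the short variation in Section \ref{s short}, and its use to control the long variation, are new.

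Theorem \ref{intro} is contained in Theorem \ref{main} below, which is the Main Theorem of \cite{MT2}. We write $A\lesssim B$ for $A\leq CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $n$, $d$, the exponents, the kernel, the truncating function, and the regularity and rectifiability constants of $\mu$. It is enough to consider real valued functions $f$.

\section{Preliminaries}\label{s prelim}

\subsection{The main theorem}

\begin{defi}[smooth truncations]
Fix a non decreasing $C^2$ function $\varphi_\R$ on $[0,\infty)$ such that $\chi_{[4,\infty)}\leq\varphi_\R\leq\chi_{[1/4,\infty)}$ and $\varphi_\R'\geq c>0$ on $[1/3,3]$. Put $\varphi_\epsilon(x):=\varphi_\R(|x|^2/\epsilon^2)$,
$$T^\mu_{\varphi_\epsilon}f(x):=\int(\varphi_\epsilon K)(x-y)f(y)\,d\mu(y),\qquad\text{and}\qquad\TT^\mu_\varphi:=\{T^\mu_{\varphi_\epsilon}\}_{\epsilon>0}.$$
\end{defi}

\begin{teo}[Main Theorem]\label{main}
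For an $n$-dimensional AD regular measure $\mu$ in $\R^d$, each of the following conditions implies all the others.
\begin{itemize}
\item[$(a)$] $\mu$ is uniformly $n$-rectifiable.
\item[$(b)$] Whenever $K$ satisfies \eqref{kernel} and $\rho>2$, $\VV_\rho\circ\TT^\mu_\varphi$ is bounded in $L^p(\mu)$ for $1<p<\infty$ and from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
\item[$(c)$] Whenever $K$ satisfies \eqref{kernel} and $\rho>2$, $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$.
\item[$(d)$] $\VV_\rho\circ\RR^\mu$ is bounded in $L^2(\mu)$ for some $\rho>0$.
\item[$(e)$] With $K(x)=x/|x|^{n+1}$, $\VV_\rho\circ\TT^\mu_\varphi$ is bounded in $L^2(\mu)$ for some $\rho>0$.
\end{itemize}
\end{teo}

The quantity $\VV_\rho$ is non increasing in $\rho$, and it is a seminorm for $\rho\geq1$. Our truncations are right continuous in $\epsilon$, so their variations can be computed with rational $\epsilon$ and are measurable. Moreover,
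\begin{equation}\label{average}
T^\mu_{\varphi_\epsilon}f=\int_{1/4}^4\varphi_\R'(s)\,T^\mu_{\epsilon\sqrt s}f\,ds,\qquad\text{hence}\qquad(\VV_\rho\circ\TT^\mu_\varphi)f\leq(\VV_\rho\circ\TT^\mu)f\quad\text{for }\rho\geq1.
\end{equation}
Thus $(c)\Rightarrow(d)\Rightarrow(e)$, and clearly $(b)\Rightarrow(e)$. We estimate the short variation in Section \ref{s short}, deduce $(a)\Rightarrow(b)$ and $(a)\Rightarrow(c)$ in Section \ref{s long}, and prove $(e)\Rightarrow(a)$ in Section \ref{s converse}.

\begin{remark}
Analogous estimates for the oscillation operator are pointed out in \cite{MT2}. They are not part of Theorem \ref{main}, and our argument, which relies on $\rho>2$, does not give them. The extension of $(c)$ to other exponents is derived from $(b)$ and $(c)$, together with an endpoint estimate for measures, in \cite{MT3}.
\end{remark}

Write $E:=\supp\mu$. \emph{From now on we assume that $E$ is unbounded.} To see that this is no restriction, suppose that $E$ is bounded, take an $n$-plane $L$ with $\dist(L,E)=\diam E$, and let $\mu':=\mu+\HH^n|_L$. This measure is AD regular, and it is uniformly $n$-rectifiable exactly when $\mu$ is. Conditions $(b)$ and $(c)$ pass from $\mu'$ to $\mu$ by restriction. Condition $(e)$, where we may take $\rho>2$, passes from $\mu$ to $\mu'$. Indeed, the action from $L$ to $L$ is covered by $(b)$ for $\HH^n|_L$, and the actions between $E$ and $L$ are dominated by the kernel $|x-y|^{-n}$, which lies in $L^2(\mu\times\HH^n|_L)$.

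For $j\in\Z$ we abbreviate
$$\psi_j:=\varphi_{2^{-j-1}},\qquad\Phi_jf:=(\psi_jK)*(f\mu),\qquad K_j:=(\psi_{j+1}-\psi_j)K.$$
The kernel $K_j$ is odd and vanishes for $|x|\geq2^{-j}$, and $|\nabla^mK_j|\lesssim2^{j(n+m)}$ for $m=0,1$. Hence
\begin{equation}\label{pieces}
|K_j*(f\mu)|\lesssim\|f\|_\infty\qquad\text{and}\qquad\Lip\big(K_j*(f\mu)\big)\lesssim2^j\|f\|_\infty.
\end{equation}

\subsection{Dyadic lattices}
We use David's cubes (\cite[Appendix 1]{Da}, \cite[Chapter 3 of Part I]{DS2}). These form Borel partitions $\DD_j$ of $E$, $j\in\Z$, with $\DD_{j+1}$ refining $\DD_j$. A cube $Q\in\DD_j$ has side length $\ell(Q):=2^{-j}$ and satisfies $\diam Q\leq\ell(Q)$, $\mu(Q)\approx\ell(Q)^n$ and, for a fixed $\kappa\in(0,1]$,
\begin{equation}\label{boundary}
\mu\big(\{x\in Q:\dist(x,E\setminus Q)\leq\tau\ell(Q)\}\big)\lesssim\tau^\kappa\mu(Q),\qquad0<\tau\leq1.
\end{equation}
Cubes are labelled by their generation, and $Q\subset R$ is understood to include $\ell(Q)\leq\ell(R)$. We put $\DD:=\bigcup_j\DD_j$, fix a point $z_Q$ in each $Q$, and let $aQ:=\{x\in E:\dist(x,Q)\leq(a-1)\ell(Q)\}$ for $a>1$. A family $\FF\subset\DD$ is a \emph{Carleson family} if $\sum_{Q\in\FF:\,Q\subset R}\mu(Q)\leq C\mu(R)$ for some $C$ and all $R\in\DD$.

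\subsection{Corona decomposition and bilateral approximation}
A \emph{tree} with top $R$ is a family $S\ni R$ of cubes contained in $R$ such that $Q\in S$ and $Q\subset Q'\subset R$ imply $Q'\in S$. We call $S$ \emph{flat} if there is a rotated copy $\Gamma$ of the graph of a function $A:\R^n\to\R^{d-n}$ with $\Lip(A)\leq1/2$ such that
\begin{equation}\label{flat}
\dist(y,\Gamma)\leq\ell(Q)/32\qquad\text{for all }Q\in S\text{ and }y\in2Q.
\end{equation}

\begin{teo}[{\cite{DS1}; see \cite[Chapter 3 of Part I]{DS2}}]\label{corona}
If $\mu$ is uniformly $n$-rectifiable, then $\DD$ is the disjoint union of a Carleson family $\BB$ and of flat trees whose tops form a Carleson family.
\end{teo}

For $Q\in\DD$, let $B_Q:=B(z_Q,2\ell(Q))$ and, with $L$ ranging over the $n$-planes,
$$b\beta(Q):=\frac1{\ell(Q)}\inf_L\Big(\sup_{y\in E\cap B_Q}\dist(y,L)+\sup_{y\in L\cap B_Q}\dist(y,E)\Big).$$

\begin{teo}[{\cite[Theorem 2.4 of Part I]{DS2}}]\label{bwgl}
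If $\mu$ is AD regular and $\{Q\in\DD:b\beta(Q)>\eta\}$ is a Carleson family for every $\eta>0$, then $\mu$ is uniformly $n$-rectifiable.
\end{teo}

\subsection{Singular integrals and martingales}
The next theorem is due to David for $C^\infty$ kernels (see \cite{Da}, \cite{DS1}) and to Tolsa in the stated form.

\begin{teo}[{\cite[Theorem 1.3]{To}}]\label{L2}
If $\mu$ is uniformly $n$-rectifiable and $K$ satisfies \eqref{kernel}, then the operators $T^\mu_\epsilon$ are bounded in $L^2(\mu)$ uniformly in $\epsilon>0$.
\end{teo}

\begin{teo}[\cite{Lp}]\label{lepingle}
Let $\Ex_j$ be the conditional expectations for a filtration of a finite measure space with measure $\nu$. For $\rho>2$ and $b\in L^2(\nu)$, the $\rho$-variation of $j\mapsto\Ex_jb$ has $L^2(\nu)$ norm at most $C_\rho\|b\|_{L^2(\nu)}$.
\end{teo}

We also need the familiar fact that a Calder\'on-Zygmund operator can be tested on bounded functions (compare \cite{Jo}).

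\begin{lema}\label{testing}
Let $\mu$ be AD regular, let $X$ be a finite dimensional normed space, and let $k:\R^d\to X$ be a compactly supported $C^1$ function with $\|k(z)\|\lesssim|z|^{-n}$ and $\|\nabla k(z)\|\lesssim|z|^{-n-1}$. Suppose that $Uf:=k*(f\mu)$ satisfies
$$\int_R\|Uf\|\,d\mu\lesssim\mu(R)\qquad\text{whenever }R\in\DD\text{ and }|f|\leq\chi_{2R}.$$
Then $U$ is of strong type $(p,p)$ for $1<p<\infty$ and of weak type $(1,1)$. The bounds depend on $X$ and $k$ only through the implicit constants above.
\end{lema}

\begin{proof}
By Schur's test, $U$ is bounded from $L^p(\mu)$ to $L^p(\mu;X)$ for all $p$. Let $N$ be its norm for $p=2$. The Calder\'on-Zygmund theorem (see \cite{GLY} for Banach valued kernels on spaces of homogeneous type) gives weak $(1,1)$ and strong $(p,p)$ bounds $\lesssim1+N$ for $1<p\leq2$.

Let $M^\#F(x):=\sup_{R\ni x}m_R\|F-m_RF\|$, where $m_R$ is the $\mu$-mean on $R\in\DD$. If $|f|\leq1$, the kernel bounds show that $U(f\chi_{E\setminus2R})$ has oscillation $\lesssim1$ on $R$. Together with the hypothesis, this gives $M^\#Uf\lesssim1$. Interpolate the sublinear operator $M^\#U$ between $L^{3/2}$ and $L^\infty$, and apply the dyadic Fefferman-Stein inequality to the function $\|Uf\|\in L^p(\mu)$. We get
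$$\|Uf\|_{L^p(\mu;X)}\lesssim\|M^\#Uf\|_{L^p(\mu)}\lesssim(1+N)^{3/(2p)}\|f\|_{L^p(\mu)},\qquad2\leq p<\infty.$$
In particular $N\lesssim(1+N)^{3/4}$, so $N\lesssim1$.
\end{proof}

\section{If $\mu$ is uniformly $n$-rectifiable, then\\ the short variation is bounded in $L^2(\mu)$}\label{s short}

Define the variation at scale $2^{-j}$ and the short variation by
$$\sigma_jf(x):=\VV_2\big(\epsilon\mapsto T^\mu_\epsilon f(x);[2^{-j-3},2^{-j}]\big),\qquad\WW_\rho f:=\Big(\sum_{j\in\Z}(\sigma_jf)^\rho\Big)^{1/\rho}.$$
For $Q\in\DD_j$ we write $\sigma_Q:=\sigma_j$. The size of $K$ gives, for $x\in Q$,
\begin{equation}\label{trivial}
\sigma_Qf(x)\leq\VV_1\big(\epsilon\mapsto T^\mu_\epsilon f(x);[\ell(Q)/8,\ell(Q)]\big)\lesssim\frac1{\ell(Q)^n}\int_{2Q}|f|\,d\mu.
\end{equation}
Let $\lambda_f(Q):=\sup_{P\in\DD:\,P\supset Q}\ell(P)^{-n}\int_{2P}|f|\,d\mu$. Our aim in this section is the following result.

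\begin{teo}\label{short}
Let $\mu$ be uniformly $n$-rectifiable and let $\rho>2$. For $f\in L^1_{loc}(\mu)$, $R\in\DD$ and $t>0$,
\begin{equation}\label{carleson}
\sum_{Q\subset R:\,\lambda_f(Q)\leq t}\,\int_Q(\sigma_Qf)^\rho\,d\mu\lesssim t^\rho\mu(R).
\end{equation}
Moreover, $\WW_\rho$ is bounded in $L^2(\mu)$.
\end{teo}

\subsection{One scale on a smooth graph}
Part $(i)$ of the next lemma is known (see \cite{MT2}, \cite{Ma}). Part $(ii)$ is the only place in this section where the oddness of $K$ is used.

\begin{lema}\label{graph}
Let $A:\R^n\to\R^{d-n}$ be $C^1$ with $\Lip(A)\leq1/2$, put $G(v):=(v,A(v))$, and fix $u\in\R^n$.
\begin{itemize}
\item[$(i)$] For $0\leq r_1\leq r_2$, the set $\{v\in\R^n:r_1\leq|G(u)-G(v)|\leq r_2\}$ has Lebesgue measure $\lesssim(r_2-r_1)r_2^{n-1}$.
\item[$(ii)$] Let $g$ be continuous with $|g|\lesssim1$, let $\ell>0$, and set
$$F(r):=\int_{r<|G(u)-G(v)|\leq\ell}K(G(u)-G(v))\,g(v)\,dv.$$
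Then, with $\Psi:=(g,\nabla A)$,
$$\VV_1(F;[\ell/8,\ell])\lesssim\int_0^1\!\int_\Sph|\Psi(u+t\ell\omega)-\Psi(u)|\,d\omega\,dt.$$
\end{itemize}
\end{lema}

\begin{proof}
After a translation and a dilation, which preserve the class \eqref{kernel}, we may assume that $u=0$, $A(0)=0$ and $\ell=1$. For $t>0$ and $\omega\in\Sph$ put
$$a:=A(t\omega)/t,\qquad b:=\nabla A(t\omega)\,\omega,\qquad\langle a\rangle:=(1+|a|^2)^{1/2}.$$
Since $|a|,|b|\leq1/2$, the function $s:=|G(t\omega)|=t\langle a\rangle$ satisfies
$$\frac{\partial s}{\partial t}=\frac{1+a\cdot b}{\langle a\rangle}\in[1/2,2].$$
So we can use $s$ instead of $t$ as the variable on each ray. As $t\leq s$, $(i)$ follows by polar coordinates. In the same way, with $t$, $a$, $b$ regarded as functions of $(s,\omega)$,
$$F(r)=\int_r^1\!\int_\Sph g(t\omega)H(s,\omega,a,b)\,d\omega\,ds,\qquad H(s,\omega,a,b):=K\Big(-\frac{s\,(\omega,a)}{\langle a\rangle}\Big)\frac{s^{n-1}\langle a\rangle^{2-n}}{1+a\cdot b}.$$
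For $1/8\leq s\leq1$ and $|a|,|b|\leq1/2$, the function $H$ is bounded and Lipschitz in $(a,b)$, and it is odd in $(\omega,a,b)$. Hence, if $L:=\nabla A(0)$, the integral of $g(0)H(s,\omega,L\omega,L\omega)$ over $\Sph$ vanishes. Subtracting it, we obtain
$$\VV_1(F;[1/8,1])\lesssim\int_{1/8}^1\int_\Sph\big(|g(t\omega)-g(0)|+|a-L\omega|+|b-L\omega|\big)\,d\omega\,ds.$$
Here $1/16\leq t\leq1$, so $|a-L\omega|\leq16\int_0^1|\nabla A(t'\omega)-L|\,dt'$, while $|b-L\omega|\leq|\nabla A(t\omega)-L|$. Returning to the variable $t$ gives $(ii)$.
\end{proof}

\subsection{Estimate on a flat tree}

\begin{lema}\label{tree}
Let $S$ be a finite flat tree with top $R$, and suppose that $\int_{2Q}|f|\,d\mu\leq\ell(Q)^n$ for all $Q\in S$. Then, for $\rho>2$,
$$\sum_{Q\in S}\int_Q(\sigma_Qf)^\rho\,d\mu\lesssim\mu(R).$$
\end{lema}

\begin{proof}
We may assume that $f$ vanishes outside $2R$ and, after a rotation, that the graph in \eqref{flat} is parametrized by $G(u)=(u,A(u))$. Let $\Pi$ be the projection of $\R^d$ onto the first $n$ coordinates.

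\medskip\noindent\emph{Step 1: moving the measure to the graph.} The function
$$d_S(z):=\min_{Q\in S}\big(\ell(Q)+\dist(z,Q)\big),\qquad z\in\R^d,$$
is positive and $1$-Lipschitz. If $r\geq d_S(z)$, there is $Q\in S$ with $\ell(Q)\leq4r$ and $2R\cap B(z,r)\subset2Q$. Indeed, start from a cube attaining the minimum and take its smallest ancestor in $S$ of side length at least $2r$, or $R$ if there is none. Therefore
\begin{equation}\label{growth}
\int_{B(z,r)}|f|\,d\mu\lesssim r^n\quad\text{for }r\geq d_S(z),\qquad\qquad\dist(y,\Gamma)\leq d_S(y)/8\quad\text{for }y\in2R.
\end{equation}

For $y\in2R$, let $p(y,\cdot)$ be the uniform probability density on $B^n(\Pi y,d_S(y)/8)$. Since $|y-G(\Pi y)|\leq\frac32\dist(y,\Gamma)$ and $\Lip(G)\leq2$,
\begin{equation}\label{move}
p(y,u)\neq0\quad\Longrightarrow\quad|y-G(u)|\leq d_S(y)/2.
\end{equation}
In this case the point $z=G(u)$ satisfies $d_S(z)\approx d_S(y)$ and $|y-z|\leq d_S(z)$. Thus $p(y,u)\lesssim d_S(z)^{-n}$, and \eqref{growth} yields
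\begin{equation}\label{density}
\int_{2R}p(y,u)\big(1+|f(y)|\big)\,d\mu(y)\lesssim1\qquad\text{for all }u\in\R^n.
\end{equation}
Define
$$g(u):=\int_{2R}p(y,u)f(y)\,d\mu(y),\qquad\Psi:=\big(g,\ \chi_{B^n(\Pi z_R,3\ell(R))}\nabla A\big).$$
We have $|g|\lesssim1$ and $\|g\|_{L^1(\R^n)}\leq\ell(R)^n$. Hence $|\Psi|\lesssim1$ and $\|\Psi\|_{L^2(\R^n)}^2\lesssim\mu(R)$.

\medskip\noindent\emph{Step 2: a pointwise bound.} Fix $0<\delta\leq1/100$. Let $\zeta$ be a smooth probability density supported in $B^n(0,1)$, and let $\zeta_h:=h^{-n}\zeta(\cdot/h)$. For $j\in\Z$ and $Q\in S$, set $\Psi_j:=\Psi*\zeta_{\delta2^{-j}}$ and
\begin{align*}
\Omega_j(u)^2&:=\int_0^1\!\int_\Sph|\Psi_j(u+2^{-j}t\omega)-\Psi_j(u)|^2\,d\omega\,dt,\\
b_Q&:=\frac1{\ell(Q)^n}\int_{4Q\cap\{\delta\ell(Q)<d_S\leq4\ell(Q)\}}|f|\,d\mu.
\end{align*}

\begin{claim}\label{claim}
If $Q\in S\cap\DD_j$, $x\in Q$, $d_S(x)\leq\delta\ell(Q)$ and $p(x,u)\neq0$, then
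$$\sigma_Qf(x)^2\lesssim\delta+b_Q+\Omega_j(u)^2.$$
\end{claim}

To prove the claim, write $\ell:=\ell(Q)$, $h:=\delta\ell$, $G_h(v):=(v,A*\zeta_h(v))$ and $p_h(y,\cdot):=p(y,\cdot)*\zeta_h$. For $r\in[\ell/8,\ell]$, let $k_r(z):=K(z)\chi_{\{r<|z|\leq\ell\}}$. We compare
$$F(r):=\int k_r(x-y)f(y)\,d\mu(y)\quad\text{with}\quad\widetilde F(r):=\int k_r\big(G_h(u)-G_h(v)\big)\,(g*\zeta_h)(v)\,dv.$$
All variations below are taken on $[\ell/8,\ell]$. We have $\sigma_Qf(x)=\VV_2(F)$, and $\VV_1(F)\lesssim1$ by \eqref{trivial}. On $B^n(u,\ell)$, the function $\Psi_j$ equals $(g*\zeta_h,\nabla(A*\zeta_h))$. So Lemma \ref{graph}$(ii)$ gives $\VV_1(\widetilde F)\lesssim\Omega_j(u)\lesssim1$. Since $\VV_2(F-\widetilde F)^2\leq2\,\VV_1(F-\widetilde F)\sup|F-\widetilde F|$, it suffices to check that
\begin{equation}\label{sup}
|F(r)-\widetilde F(r)|\lesssim\delta+b_Q\qquad\text{for all }r\in[\ell/8,\ell].
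\end{equation}

With $z:=x-y$ and $z':=G_h(u)-G_h(v)$, we have
$$F(r)-\widetilde F(r)=\int_{2R}\int_{\R^n}\big(k_r(z)-k_r(z')\big)\,p_h(y,v)f(y)\,dv\,d\mu(y).$$
By \eqref{move} and $|G_h-G|\leq h/2$, we have $|x-G_h(u)|\leq h$, and $|y-G_h(v)|\leq d_S(y)/2+3h$ if $p_h(y,v)\neq0$. So, where the integrand is not zero,
\begin{equation}\label{zz}
|z-z'|\leq d_S(y)/2+4h.
\end{equation}

Consider first the points $y$ with $d_S(y)\leq h$, for which $|z-z'|\leq5h\leq\ell/20$. If $|z'|$ lies within $5h$ of $r$ or of $\ell$, we use $|k_r(z)-k_r(z')|\lesssim\ell^{-n}$. By Lemma \ref{graph}$(i)$, this happens on a set of $v$ of measure $\lesssim\delta\ell^n$. For the other $v$, the gradient bound for $K$ gives $|k_r(z)-k_r(z')|\lesssim\delta\ell^{-n}\chi_{\{|u-v|\leq\ell\}}$. These bounds do not involve $y$, and $\int p_h(y,v)|f(y)|\,d\mu(y)\lesssim1$ by \eqref{density}. Hence these points $y$ contribute at most $C\delta$.

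Now let $d_S(y)>h$. If the integrand is not zero, then $\min(|z|,|z'|)\leq\ell$. From \eqref{zz} and $d_S(y)\leq h+|z|$ we get $|z|\leq\ell+5h+|z|/2$. Thus $|z|\leq3\ell$ and $d_S(y)\leq4\ell$. Since $|k_r|\lesssim\ell^{-n}$ and $\int p_h(y,v)\,dv=1$, these points contribute at most $Cb_Q$. This proves \eqref{sup} and the claim.

\medskip\noindent\emph{Step 3: summation over the tree.} Average the claim in $u$ against $p(x,u)$, and use \eqref{trivial} when $d_S(x)>\delta\ell(Q)$. For a constant $C_1$ independent of $\delta$ and all $x\in Q\in S\cap\DD_j$, we obtain
\begin{equation}\label{three}
\big(\sigma_Qf(x)^2-C_1\delta\big)_+\lesssim\chi_{\{d_S>\delta\ell(Q)\}}(x)+b_Q+\int p(x,u)\,\Omega_j(u)^2\,du.
\end{equation}
We integrate over $Q$ and sum over $Q\in S$. Each of the three terms gives at most $C\log(1/\delta)\mu(R)$, for the following reasons.

For a given point $y$, there are at most $C\log(1/\delta)$ integers $j$ with $\delta2^{-j}<d_S(y)\leq4\cdot2^{-j}$. This settles the first term, since $d_S\leq\ell(Q)$ on $Q\in S$. It also settles the second one, since the sets $4Q$ of one generation have bounded overlap and $\int|f|\,d\mu\leq\ell(R)^n$. By \eqref{density}, the third term gives at most $C\sum_j\|\Omega_j\|^2_{L^2(\R^n)}$. By Plancherel's theorem this is $\lesssim\log(1/\delta)\|\Psi\|^2_{L^2(\R^n)}$, because
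$$\sum_{j\in\Z}\big|e^{i2^{-j}t\omega\cdot\xi}-1\big|^2\,\big|\widehat\zeta(\delta2^{-j}\xi)\big|^2\lesssim\sum_{j\in\Z}\min\Big(2^{-j}|\xi|,\,1,\,\frac1{\delta2^{-j}|\xi|}\Big)^2\lesssim\log(1/\delta).$$

By \eqref{trivial}, we can take $C_1$ so large that $(\sigma_Qf)^2\leq C_1/100$ on each $Q\in S$. For $0\leq\sigma^2\leq C_1/100$, the integral $\int_0^{1/100}(\sigma^2-C_1\delta)_+\,\delta^{\rho/2-2}\,d\delta$ is a fixed positive multiple of $\sigma^\rho$. Therefore
$$\sum_{Q\in S}\int_Q(\sigma_Qf)^\rho\,d\mu\lesssim\mu(R)\int_0^{1/100}\log(1/\delta)\,\delta^{\rho/2-2}\,d\delta,$$
and the last integral is finite because $\rho>2$.
\end{proof}

\subsection{Proof of Theorem \ref{short}}
In \eqref{carleson} we may take $t=1$, and we may restrict the sum to cubes with $\ell(Q)\geq2^{-N}$ if the bound is independent of $N$. Apply Theorem \ref{corona}. The cubes of $\BB$ contribute at most $C\mu(R)$, by \eqref{trivial}. Let $S$ be one of the trees. As $\lambda_f$ does not increase when we pass to an ancestor, the cubes of $S$ which occur in the sum, if any, form a finite flat tree. Its top $R_S$ is the top of $S$ if the latter is contained in $R$. Otherwise $R_S=R\in S$, which happens for at most one $S$. By Lemma \ref{tree}, the trees contribute at most $C\sum_S\mu(R_S)\lesssim\mu(R)$. This proves \eqref{carleson}.

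Now let $f\in L^2(\mu)$, $f\neq0$. For $m\in\Z$, let $\FF_m:=\{Q\in\DD:2^{m-1}<\lambda_f(Q)\leq2^m\}$, and let $O_m$ be the union of these cubes. Then $O_m\subset\{Mf>c2^m\}$, where $M$ is the Hardy-Littlewood maximal operator of $\mu$. Since $\lambda_f(Q)\lesssim\ell(Q)^{-n/2}\|f\|_{L^2(\mu)}$, each cube of $\FF_m$ lies in a maximal one. Applying \eqref{carleson} to the maximal cubes, we see that $W_m:=\sum_{Q\in\FF_m}\chi_Q(\sigma_Qf)^\rho$ has integral $\lesssim2^{m\rho}\mu(O_m)$. As $(\WW_\rho f)^\rho=\sum_mW_m$ and $2/\rho<1$, H\"older's inequality gives
$$\int(\WW_\rho f)^2\,d\mu\leq\sum_m\int_{O_m}W_m^{2/\rho}\,d\mu\lesssim\sum_m2^{2m}\mu(O_m)\lesssim\|Mf\|^2_{L^2(\mu)}\lesssim\|f\|^2_{L^2(\mu)}.$$
The theorem follows.\qed

\section{If $\mu$ is uniformly $n$-rectifiable, then\\ $\VV_\rho\circ\TT^\mu_\varphi$ and $\VV_\rho\circ\TT^\mu$ are bounded operators}\label{s long}

Throughout this section $\mu$ is uniformly $n$-rectifiable, $K$ satisfies \eqref{kernel}, and $\rho>2$.

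\begin{teo}\label{direct}
The operator $\VV_\rho\circ\TT^\mu_\varphi$ is bounded in $L^p(\mu)$ for $1<p<\infty$ and is of weak type $(1,1)$. The operator $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$.
\end{teo}

\subsection{The long variation}
Let $(\VV_\rho\circ\Phi)f(x)$ be the $\rho$-variation of $j\mapsto\Phi_jf(x)$ on $\Z$. We have the pointwise inequalities
\begin{equation}\label{split}
(\VV_\rho\circ\Phi)f\leq(\VV_\rho\circ\TT^\mu_\varphi)f\leq(\VV_\rho\circ\TT^\mu)f\lesssim(\VV_\rho\circ\Phi)f+\WW_\rho f.
\end{equation}
Only the last one needs proof. Put $D(\epsilon):=T^\mu_\epsilon f(x)-\Phi_jf(x)$ for $\epsilon\in I_j:=(2^{-j-2},2^{-j-1}]$. Then $\VV_\rho(D;I_j)\leq\sigma_jf(x)$ and, by \eqref{average}, $|D|\leq\sigma_jf(x)$ on $I_j$. Along a monotone sequence, at most two increments have exactly one endpoint in a given $I_j$. Hence $\VV_\rho(D;(0,\infty))\lesssim\WW_\rho f(x)$, as required.

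\begin{lema}\label{long}
If $R\in\DD$ and $|f|\leq\chi_{2R}$, then $\int_R(\VV_\rho\circ\Phi)f\,d\mu\lesssim\mu(R)$.
\end{lema}

\begin{proof}
Since $f=(f+2\chi_R)-2\chi_R$, it is enough to treat a function $w$ with $|w|\leq3\chi_{2R}$ and $w\geq1$ on $R$. Let $R\in\DD_{j_0}$ and $s_i:=K_i*(w\mu)=\Phi_{i+1}w-\Phi_iw$. We have $\sum_{i<j_0}|s_i|\lesssim\sum_{i<j_0}2^{in}\mu(2R)\lesssim1$. So we need only estimate the variation over $j_0\leq j\leq N$, uniformly in $N$.

The measure $\nu:=w\mu|_R$ is comparable to $\mu|_R$. Let $\Ex_j$ be the conditional expectation \emph{with respect to $\nu$} on the cubes of $\DD_j$ contained in $R$. With $b:=\Phi_Nw-\Phi_{j_0}w$, we have on $R$, for $j_0\leq j\leq N$,
\begin{equation}\label{martingale}
\Phi_jw-\Phi_{j_0}w=\Ex_jb+e_j,\qquad e_j:=\sum_{i=j_0}^{N-1}e_{i,j},\qquad e_{i,j}:=\begin{cases}s_i-\Ex_js_i&\text{if }i<j,\\-\Ex_js_i&\text{if }i\geq j.\end{cases}
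\end{equation}
Theorem \ref{L2} and \eqref{average} give $\|b\|_{L^2(\nu)}\lesssim\mu(R)^{1/2}$. By Theorem \ref{lepingle}, the $\rho$-variation of $j\mapsto\Ex_jb$ has integral $\lesssim\mu(R)$ over $R$.

We next check that
\begin{equation}\label{decay}
|e_{i,j}|\lesssim2^{-\kappa|i-j|}.
\end{equation}
For $i<j$ this follows from $\Lip(s_i)\lesssim2^i$. For $i\geq j$ and $Q\in\DD_j$ contained in $R$, the oddness of $K_i$ cancels the integral over $Q\times Q$, so that
$$\int_Qs_i\,d\nu=\int_Q\int_{E\setminus Q}K_i(x-y)\,w(y)\,w(x)\,d\mu(y)\,d\mu(x).$$
The inner integral is bounded, and it vanishes unless $\dist(x,E\setminus Q)\leq2^{-i}$. Now \eqref{boundary} gives \eqref{decay}.

Fix $q\in(2,\rho)$. By \eqref{average}, $|s_i|\leq\sigma_iw$. Since $\lambda_w\lesssim1$, \eqref{carleson} with exponent $q$ yields $\sum_{i\geq j_0}\int|s_i|^q\,d\nu\lesssim\mu(R)$. Also $\|e_{i,j}\|_{L^q(\nu)}\leq2\|s_i\|_{L^q(\nu)}$. Combining these facts with \eqref{decay}, we get
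$$\sum_{i-j=m}\int|e_{i,j}|^\rho\,d\nu\lesssim2^{-\kappa(\rho-q)|m|}\mu(R)\qquad\text{for each }m\in\Z.$$
Minkowski's inequality for the sum over $m$ gives $\int\sum_j|e_j|^\rho\,d\nu\lesssim\mu(R)$. The $\rho$-variation of $j\mapsto e_j$ is at most $2(\sum_j|e_j|^\rho)^{1/\rho}$, so its integral over $R$ is also $\lesssim\mu(R)$. The lemma follows from \eqref{martingale}.
\end{proof}

\subsection{Proof of Theorem \ref{direct}}
Fix a finite set $I\subset(0,\infty)$. Let $X$ be the space of real functions on $I$ modulo constants, with the norm $\VV_\rho(\cdot\,;I)$, and let $k(z):=(\varphi_\epsilon(z)K(z))_{\epsilon\in I}$. As an $X$-valued function, $k$ vanishes for small and for large $|z|$. The function $\epsilon\mapsto\varphi_\epsilon(z)$ is monotone and bounded. Moreover, $\nabla\varphi_\epsilon(z)=2z|z|^{-2}\,\theta(|z|^2/\epsilon^2)$, where $\theta(s):=s\varphi_\R'(s)$ has bounded variation. Since $\VV_\rho\leq\VV_1$, it follows that $\|k(z)\|\lesssim|z|^{-n}$ and $\|\nabla k(z)\|\lesssim|z|^{-n-1}$, uniformly in $I$.

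If $|f|\leq\chi_{2R}$, then \eqref{split}, Lemma \ref{long} and Theorem \ref{short} give
$$\int_R\|k*(f\mu)\|\,d\mu\leq\int_R(\VV_\rho\circ\TT^\mu_\varphi)f\,d\mu\lesssim\mu(R)+\mu(R)^{1/2}\|\WW_\rho f\|_{L^2(\mu)}\lesssim\mu(R).$$
So Lemma \ref{testing} applies, with bounds independent of $I$. Letting $I$ increase to the positive rationals, we obtain the assertions on $\VV_\rho\circ\TT^\mu_\varphi$ by monotone convergence. Finally, \eqref{split} shows that $(\VV_\rho\circ\TT^\mu)f\lesssim(\VV_\rho\circ\TT^\mu_\varphi)f+\WW_\rho f$, and both operators on the right are bounded in $L^2(\mu)$.\qed

\section{If the variation for the Riesz transform is bounded in $L^2(\mu)$,\\ then $\mu$ is uniformly $n$-rectifiable}\label{s converse}

Here $K(x)=x/|x|^{n+1}$. The next theorem completes the proof of Theorem \ref{main}.

\begin{teo}\label{converse}
Let $\mu$ be AD regular. If $\VV_\rho\circ\TT^\mu_\varphi$ is bounded in $L^2(\mu)$ for some $\rho>0$, then $\mu$ is uniformly $n$-rectifiable.
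\end{teo}

We follow the compactness method of David and Semmes \cite{DS2}. The limiting case is a form of the theorem of Mattila and Preiss \cite{MP} on symmetric measures. We prove it directly, by a trace computation modelled on arguments in \cite{To} and \cite{RT}.

\begin{lema}\label{rigid}
Let $\nu$ be an $n$-dimensional AD regular measure with unbounded support. If $K_j*\nu=0$ on $\supp\nu$ for all $j\in\Z$, then $\supp\nu$ is an $n$-plane.
\end{lema}

\begin{proof}
Assume that $0\in\supp\nu$. Put $r_j:=2^{-j-1}$ and
$$F_j(x):=\int\big((\psi_jK)(x-y)-(\psi_jK)(-y)\big)\,d\nu(y).$$
The integral converges absolutely, and $|\nabla^mF_j|\lesssim r_j^{-m}$ for $m=1,2$. For $x\in\supp\nu$, the hypothesis shows that $F_j(x)$ does not depend on $j$. It tends to $0$ as $j\to-\infty$, so it vanishes. By Taylor's formula, the bounded sequence of matrices $M_j:=r_j\nabla F_j(0)$ satisfies
\begin{equation}\label{taylor}
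|M_jx|\lesssim|x|^2/r_j\qquad\text{for }x\in\supp\nu.
\end{equation}

Let $V$ be an $(n+1)$-dimensional subspace with orthogonal projection $\Pi_V$, and write $\tr_VM:=\tr(\Pi_VM\Pi_V)$. With $t:=|z|^2/r_j^2$ and $\tau:=|\Pi_Vz|^2/|z|^2\in[0,1]$, differentiation gives
$$\tr_V\nabla(\psi_jK)(z)=|z|^{-n-1}\big((n+1)\,\varphi_\R(t)\,(1-\tau)+2t\,\varphi_\R'(t)\,\tau\big).$$
This is non negative everywhere. It is $\gtrsim r_j^{-n-1}$ on $A_j:=\{3r_j/4<|z|\leq3r_j/2\}$, where both $\varphi_\R(t)$ and $\varphi_\R'(t)$ are bounded below. Hence $\tr_VM_j\gtrsim r_j^{-n}\nu(A_j)$. The right hand side cannot tend to $0$ as $j\to-\infty$, for then $\nu(B(0,r))=o(r^n)$ as $r\to\infty$. So, along a subsequence $j\to-\infty$, $M_j$ converges to a matrix $M$ with $\tr_VM>0$ for every $V$. In particular $\dim\ker M\leq n$. By \eqref{taylor}, $\supp\nu\subset\ker M$, and thus $\supp\nu$ lies in an $n$-plane $L$.

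Suppose that there is $z\in L\setminus\supp\nu$. Translate so that $0$ is a point of $\supp\nu$ nearest to $z$, and let $e:=-z/|z|$. For $y\in\supp\nu$, the inequality $|y-z|\geq|z|$ gives $|y\cdot e|\leq y\cdot e+|y|^2/|z|$. Since $\int(\psi_N-\psi_0)K\,d\nu=-\sum_{j=0}^{N-1}K_j*\nu(0)=0$, we deduce that
$$\int(\psi_N-\psi_0)(y)\,\frac{|y\cdot e|}{|y|^{n+1}}\,d\nu(y)\leq\frac1{|z|}\int_{B(0,1)}|y|^{1-n}\,d\nu(y)\lesssim\frac1{|z|}.$$
Letting $N\to\infty$, we see that $|y\cdot e|/|y|^{n+1}$ is $\nu$-integrable near $0$. On the other hand, for $0<\eta<1$ the slab $\{y\in L\cap B(0,r):|y\cdot e|\leq\eta r\}$ is covered by $C\eta^{1-n}$ balls of radius $\eta r$, so its measure is $\lesssim\eta r^n$. For a small fixed $\eta$, this is at most half of $\nu(B(0,r))$. Then $\int_{B(0,r)}|y\cdot e|\,|y|^{-n-1}\,d\nu(y)\gtrsim\eta$ for all $r>0$, a contradiction.
\end{proof}

\begin{lema}\label{compact}
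For each $\eta>0$ there is $N$ with the following property. If $Q\in\DD_j$ and $b\beta(Q)>\eta$, then $|K_i*\mu(y)|>1/N$ for some $i$ with $|i-j|\leq N$ and some $y\in E\cap B(z_Q,N\ell(Q))$.
\end{lema}

\begin{proof}
Suppose that for each $N$ there is a cube $Q_N$ for which this fails. Let $\mu_N$ be the image of $\ell(Q_N)^{-n}\mu$ under $y\mapsto(y-z_{Q_N})/\ell(Q_N)$. By the homogeneity of $K$, we have $|K_i*\mu_N|\leq1/N$ on $\supp\mu_N\cap B(0,N)$ for $|i|\leq N$. The measures $\mu_N$ are AD regular at all scales with the same constant, and their supports contain $0$. So a subsequence converges weakly to a measure $\nu$ with the same properties, and the supports converge locally in the Hausdorff sense. For each $i$, $K_i*\mu_N\to K_i*\nu$ pointwise, and hence locally uniformly by \eqref{pieces}. Thus $K_i*\nu=0$ on $\supp\nu$, and $\supp\nu$ is an $n$-plane by Lemma \ref{rigid}. But then $b\beta(Q_N)\to0$ along the subsequence, a contradiction.
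\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $\eta>0$ and take $N$ from Lemma \ref{compact}. By \eqref{pieces}, there is $m\geq0$ such that, for every $i$, $K_i*\mu$ oscillates by at most $1/(2N)$ on each cube of $\DD_{i+m}$. Let
$$\PP:=\bigcup_{i\in\Z}\big\{P\in\DD_{i+m}:|K_i*\mu|>1/(2N)\text{ on }P\big\}.$$
Lemma \ref{compact} assigns to each $Q$ with $b\beta(Q)>\eta$ a cube $P\in\PP$ with $\ell(P)\approx\ell(Q)$ and $\dist(P,Q)\lesssim\ell(Q)$, where the constants depend on $\eta$. Each $P$ is assigned to boundedly many cubes. So, by Theorem \ref{bwgl}, it is enough to show that $\PP$ is a Carleson family.

For $x\in R\in\DD$, let $n_R(x)$ be the number of cubes $P\in\PP$ with $x\in P\subset R$. If such a cube belongs to $\DD_{i+m}$, then $2^{-i}\leq2^m\ell(R)$. Hence $K_i*\mu(x)=\Phi_{i+1}f(x)-\Phi_if(x)$ for $f:=\chi_{(2^m+1)R}$, and so
$$n_R^{1/\rho}\leq2N\,(\VV_\rho\circ\TT^\mu_\varphi)f\qquad\text{on }R.$$
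By the hypothesis and Chebyshev's inequality, there is $\Lambda$ such that $\mu(\{x\in R:n_R(x)>\Lambda\})\leq\mu(R)/2$ for all $R\in\DD$.

We conclude with the usual John-Nirenberg argument, versions of which appear in \cite{DS2} and \cite{MT2}. Let $\FF\subset\PP$ be finite, and let $C_\FF<\infty$ be its best Carleson constant. Fix $R$ and consider the cubes of $\FF$ contained in $R$. Those which lie in at most $\Lambda$ of these cubes have overlap at most $\Lambda$, so the sum of their measures is at most $\Lambda\mu(R)$. The maximal cubes among the remaining ones are disjoint and contained in $\{n_R>\Lambda\}$. So the measures of all the remaining cubes add up to at most $C_\FF\,\mu(R)/2$. Therefore $C_\FF\leq\Lambda+C_\FF/2$, that is, $C_\FF\leq2\Lambda$. As $\FF$ was arbitrary, $\PP$ is a Carleson family.
\end{proof}

\end{document}
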